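\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\renewcommand{\Re}{{\mathbb R}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\aM}{\bar M}
\newcommand{\ame}{\bar g}
\newcommand{\anabla}{\bar \nabla}
\newcommand{\aR}{\bar R}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]

\title[Constant mean curvature foliations]{Global existence and breakdown of constant mean curvature foliations}
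\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The CMC conjecture is proved for all spatially compact vacuum spacetimes with at least two Killing fields. The new case is that of Gowdy spacetimes on $S^3$, $S^2\times S^1$ and lens spaces, which are shown to be covered by a CMC foliation with every real mean curvature. Without symmetry, it is shown that a CMC foliation can end at a finite nonzero mean curvature only by running into a parallelly propagated curvature singularity.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(\aM,\ame)$ is a smooth maximal globally hyperbolic vacuum spacetime of dimension $3+1$ with compact, connected Cauchy surfaces. Suppose that $\aM$ is not static and has a Cauchy surface $M$ of constant mean curvature (CMC). The CMC conjecture asserts that $M$ is a leaf of a CMC foliation whose mean curvature runs through every value permitted by the Hamiltonian constraint, see \cite{ES}, \cite[Conjecture 1]{R96}, \cite[Conjecture 3]{survey}. The predicted range is $\Re$ if $M$ has Yamabe type $+1$. Otherwise it is $(-\infty,0)$, for a suitable time orientation. For type $+1$ the conjecture includes the statement that the universe recollapses \cite{BGT}.

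The conjecture is known for locally homogeneous spacetimes \cite{LW,R95}, for Gowdy spacetimes on $T^3$ \cite{IM}, and more generally under local $U(1)\times U(1)$ symmetry without axes \cite{R97}. A manifold of type $+1$ with $U(1)\times U(1)$ symmetry always has axes. This case is listed as open in \cite[\S2]{R96}, and it appears to have remained so, although much else is known about these spacetimes \cite{Gowdy,Chr,SCC}. Our main result settles it.

\begin{thm}\label{thm:main}
Let $(\aM,\ame)$ be the maximal development of smooth vacuum data on a closed orientable $3$--manifold $M$. Suppose that the data are invariant under an effective action of $U(1)\times U(1)$ which is not free, so that $M$ is $S^3$, $S^2\times S^1$ or a lens space.

Then for each $t\in\Re$ there is a unique Cauchy surface $M_t$ of constant mean curvature $t$, and each point of $\aM$ lies on exactly one $M_t$. In particular $\aM$ contains a maximal Cauchy surface, both of its singularities are crushing, and the lengths of its timelike curves are bounded.
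\end{thm}

The data need not be polarized, small or generic, and no CMC surface is assumed to exist. Combining this with the known cases gives the following.

\begin{cor}\label{cor:main}
The CMC conjecture holds for every spacetime with two linearly independent Killing fields.
\end{cor}

Without symmetry, the conjecture has been approached through continuation principles. Anderson \cite{Anderson} showed that if a CMC foliation ends at a finite nonzero mean curvature, then the electric and magnetic parts of the curvature, taken with respect to the normal of the leaves, are unbounded. Andersson \cite{BR} estimated the Bel--Robinson energy of the leaves, given bounds on the second fundamental form and on a spacetime energy. Klainerman and Rodnianski \cite{KR} and Wang \cite{Wang} proved continuation under bounds on the second fundamental form and the logarithmic gradient of the lapse.

All these quantities depend on the foliation. They could diverge because the leaves become null, while the curvature felt by freely falling observers stays bounded. Our second result excludes this.

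\begin{thm}\label{thm:tidal}
Let $\FF_I=\{M_t,\ t\in I\}$, $I=(t_-,t_+)$, be a maximal CMC foliation in $\aM$, with $t_+$ finite and nonzero. Let $t_0\in I$ have the sign of $t_+$, and put $\NN=\bigcup_{t_0\le t<t_+}M_t$. Then both of the following hold.
\begin{enumerate}
\item\label{point:tidal} For every $\beta_0>0$, the tidal force $\|\aR(\cdot,\dot\gamma)\dot\gamma\|$ is unbounded in $\NN$ on the family of unit speed timelike geodesics which leave $M_{t_0}$ with Lorentz factor at most $1+\beta_0$ relative to the normal.
\item\label{point:pp} There is a curve in $\NN$ of finite generalized affine length, along which the components of $\aR$ in a parallel frame are unbounded.
\end{enumerate}
The corresponding statement holds at $t_-$.
\end{thm}

Point (\ref{point:pp}) is a parallelly propagated curvature singularity in the sense of \cite{HE}.

\begin{remark}
The conjecture remains open for spacetimes with one Killing field or none. Theorem \ref{thm:tidal} does not exclude the singularities it describes, and it says nothing about $t_+=0$.
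\end{remark}

The proof of Theorem \ref{thm:main} runs as follows. We show that all invariant Cauchy surfaces with $|H|\le\Lambda$ lie in one compact set, after which the method of continuity applies. As in \cite{R97}, the null expansions of the orbits are bounded by the method of Malec and \'O Murchadha \cite{MM}. Those bounds degenerate at the axes, and the task is to keep a surface away from the points where an axis meets the singularity. Let $R$ be the area of the orbits and $Y$ a Killing field which is nonzero on the axis. We consider $w=R'/|Y|$, a relative of the quantities behind Brill's positive mass argument \cite{Brill} and Thorne's C--energy \cite{Thorne}. Smoothness at the axis bounds $w$ from above. Near the singularity the orbits are weakly trapped, and this forces $w$ to grow at least like $R^{-1/2}$ as $R$ decreases. Together these facts bound $R$ from below.

For Theorem \ref{thm:tidal} we assume bounded tidal forces and estimate the tilt of the leaves relative to the longest geodesics from $M_{t_0}$. At each point, either an interior gradient estimate applies, or the leaf contains an almost null curve along which the distance from $M_{t_0}$ grows by a fixed amount. That distance is bounded, and a downward induction on it finishes the proof. The alternative is modelled on the regularity theory of Bartnik and Simon \cite{BS} and Bartnik \cite{Breg}. Gradient estimates which use no derivatives of the curvature were obtained in another setting by Chen and LeFloch \cite{CL}.

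\section{Preliminaries}
A spacelike hypersurface has future unit normal $T$, induced metric $g$, second fundamental form $K=-\half\mathcal L_T\ame$ and mean curvature $H=\tr K$. If $E$ is the electric part of the curvature, the Gauss and Codazzi equations give
\begin{equation}\label{eq:GC}
\Scal=|K|^2-H^2,\qquad \div K=dH,\qquad \Ric=E-HK+K^2 .
\end{equation}
Under a normal variation $NT$, the mean curvature changes by
\begin{equation}\label{eq:var}
\dot H=-\Delta N+|K|^2N .
\end{equation}
By the maximum principle, the lapse of a CMC foliation with $H=t$ therefore satisfies $N\le 3/t^2$. We use the following known results.

\begin{enumerate}
\item[(A)] For $t\ne0$ there is at most one Cauchy surface $M_t$ with $H=t$. The same holds for $t=0$ if $M$ carries no flat metric. If $t<t'$, then $M_{t'}\subset I^+(M_t)$. Timelike curves to the future of $M_t$ when $t>0$, or to its past when $t<0$, have length at most $3/|t|$. See \cite{MT,Bcos}.
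\item[(B)] Let $\Sigma_i$ be spacelike Cauchy surfaces in a fixed compact set, whose mean curvatures are the restrictions of functions converging in $C^\infty_{loc}(\aM)$. Then a subsequence converges smoothly to a spacelike Cauchy surface. This is the gradient estimate of \cite{Gerhardt} and \cite[\S3]{B84}, combined with elliptic regularity.
\item[(C)] If $t_*$ is a finite nonzero endpoint of a maximal CMC foliation, then the components of $\aR$ in orthonormal frames adapted to the leaves are unbounded as $t\to t_*$. See \cite[Theorem 0.1 and Remark 2.6]{Anderson}.
\item[(D)] Smooth rotationally invariant Cauchy data for wave maps from $2+1$ dimensional Minkowski space to the hyperbolic plane have a global smooth solution \cite{CTZ}.
\end{enumerate}

\subsection{Gowdy spacetimes with axes}
Let $G=U(1)\times U(1)$ act as in Theorem \ref{thm:main}. The facts in this paragraph are standard, see \cite{Gowdy,Chr}. The orbit space $M/G$ is an interval. Each endpoint is a circle, the core of a solid torus on which $G$ acts in the usual way. For each end there is thus a basis $X,Y$ of the lattice of $2\pi$--periodic Killing fields, with $X$ the rotation about the core and $Y\ne0$ on the core. The action extends to $\aM$ with spacelike orbits, and the two circles sweep out the two axes. The twist constants vanish, so the orbits admit orthogonal surfaces. The quotient $Q=\aM/G$ is a Lorentzian surface bounded by the axes, and its double is smooth. Let $h$ be the matrix of inner products of a lattice basis. Then $R=\sqrt{\det h}$ extends to a smooth odd solution of the wave equation on the double, with nonzero gradient on the axes.

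Let $\theta\in[0,\pi]$ be proportional to arc length on $M/G$. On the universal cover of the double, introduce null coordinates $u=\eta-\theta$, $v=\eta+\theta$ with $\eta=0$ on $M$. The reflections in the axes preserve $\eta$. Hence the axes are $\theta=0$ and $\theta=\pi$, and $\eta$ is a smooth time function on $\aM$. Its gradient lines identify $\aM$ with an open subset of $\Re\times M$, and
\begin{equation}\label{eq:metric}
\ame=-\Omega^2\,du\,dv+h_{AB}\,dy^Ady^B,\qquad R=F(v)-F(u).
\end{equation}
Here $\Omega$ is smooth and positive, and $F$ is smooth and $2\pi$--periodic by d'Alembert's formula. We regard $Q$ as a relatively open subset of the strip $0\le\theta\le\pi$. By global hyperbolicity, $Q$ contains every causal curve of the strip which joins one of its points to $\{\eta=0\}$. The Raychaudhuri equation says that $\sqrt R$ is concave along the null geodesics orthogonal to the orbits, that is,
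\begin{equation}\label{eq:Ray}
\partial_u\Big(\frac{F'(u)}{\Omega^2R^{1/2}}\Big)\ge0,\qquad
\partial_v\Big(\frac{-F'(v)}{\Omega^2R^{1/2}}\Big)\ge0 .
\end{equation}

\subsection{The constraints}
Let $\Sigma$ be an invariant spacelike Cauchy surface, not necessarily CMC. Let $s\in[0,L]$ be the distance in $\Sigma$ from the axis $\theta=0$, so that $g=ds^2+h$. On functions along $\Sigma$, a prime denotes $d/ds$. Put
$$
P=\tfrac12h^{-1}h',\quad Z=\tfrac12h^{-1}T(h),\quad
p=\tr P=\frac{R'}R,\quad q=\tr Z=\frac{T(R)}R .
$$
The matrices $P$ and $Z$ are self-adjoint with respect to $h$. The tensor $K$ is block diagonal. It equals $-Z$ along the orbits, and $K(\partial_s,\partial_s)=H+q$. Since $\Scal=-2p'-p^2-\tr P^2$, the constraints in (\ref{eq:GC}) read
\begin{subequations}
\begin{align}
p'&=-\tfrac12\big(p^2+\tr P^2+q^2+\tr Z^2\big)-Hq ,\label{eq:ham}\\
q'&=-pq-\tr (PZ)-Hp .
\end{align}
\end{subequations}
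Hence $\chi_\pm=p\pm q$ satisfy
\begin{equation}\label{eq:ric}
\chi_\pm'=-\tfrac12\chi_\pm^2-\tfrac12\tr (P\pm Z)^2\mp H\chi_\pm
\le-\tfrac34\chi_\pm^2\mp H\chi_\pm .
\end{equation}
Along $\Sigma$ we have $u'<0<v'$ and $T=v'\partial_v-u'\partial_u$, so that
\begin{equation}\label{eq:chiF}
\Omega^2|u'|v'=1,\qquad R\chi_+=2F'(v)v',\qquad R\chi_-=2F'(u)|u'| .
\end{equation}
The function $q$ is bounded, while $p\to+\infty$ as $s\to0$ and $p\to-\infty$ as $s\to L$. By (\ref{eq:ric}), $\chi_\pm\exp(\pm\int H\,ds)$ is nonincreasing. Therefore each of $\chi_\pm$ is first positive, then zero on a closed interval, which may be a point, and then negative.

\subsection{The maximal development}
Apply the last observation to the surface $\eta=0$. By (\ref{eq:chiF}) there are numbers $-\pi<a_1\le a_0<0<b_0\le b_1<\pi$ such that
$$
F'>0\ \text{ on }(a_0,b_0),\qquad F'<0\ \text{ on }(b_1,a_1+2\pi),
$$
while $F=\min F$ on $[a_1,a_0]$ and $F=\max F$ on $[b_0,b_1]$. Let $\DD$ consist of those points of the strip which lie in the rectangle
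$$
b_1-2\pi<u<b_0,\qquad a_0<v<a_1+2\pi
$$
and which either satisfy $F(v)>F(u)$ or belong to an axis. This set is bounded and relatively open. On the sides of the rectangle $F(v)\le F(u)$, and so
\begin{equation}\label{eq:cpt}
\DD\cap\{R\ge c\}\ \text{ is compact for every }c>0 .
\end{equation}
For generic data, existence on all of $\DD$ is due to Chru\'sciel \cite{Chr}. We include the argument because we need it for all data.

\begin{lemma}\label{lem:D}
$Q=\DD$.
\end{lemma}

\begin{proof}
By time reversal it suffices to work in $\eta\ge0$. There $u\ge-\pi$ and $v\ge0$. On the axes of $Q$ the gradient of $R$ is nonzero, so $u<b_0$ on the first axis and $v<a_1+2\pi$ on the second. Following null lines to the past gives these inequalities on all of $Q$. Hence $Q\subset\DD$.

Along a null line in the rectangle, $F(v)-F(u)$ is first nondecreasing and then nonincreasing. Follow a null line to the past from a point of $\DD$ until it meets an axis or $\eta=0$. The function $F(v)-F(u)$ is positive at the interior points of this segment near both ends, and hence at all its interior points. Thus $\DD$, like $Q$, contains the causal past in $\{\eta\ge0\}$ of each of its points.

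Suppose that $Q\neq\DD$. In the past of a point of $\DD\setminus Q$, choose $z\notin Q$ with $\eta$ minimal. Then $J^-(z)\setminus\{z\}\subset Q$. Take a compact spacelike segment in $Q$ just below $z$, slightly longer than its intersection with $J^-(z)$. Its future domain of dependence in the strip is a small triangle $\mathcal T\subset\DD$, with $z$ in its relative interior. We claim that the vacuum metric extends to $\mathcal T$.

If $z$ is off the axes, we may assume $R>0$ on $\mathcal T$. The map $\Psi=h/R$ into the hyperbolic plane satisfies
$$
D_u\big(\sqrt R\,\partial_v\Psi\big)=-\frac{\partial_vR}{2R}\,\sqrt R\,\partial_u\Psi ,
$$
and the same equation with $u$ and $v$ interchanged. Gronwall's inequality bounds $|d\Psi|$, so $\Psi$ extends smoothly to $\mathcal T$. So does $\log\Omega$, which solves a flat wave equation with source determined by $R$ and $\Psi$. The remaining Einstein equations are constraints and are propagated, cf.\ \cite{Moncrief}.

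Suppose next that $z$ is on an axis, say $\theta=0$. Since $F'>0$ there, $r=F(v)-F(u)$ and $x^0=F(v)+F(u)$ are coordinates near $z$. We take the segment in a level set of $x^0$. With $X=\partial_{y^1}$ and $Y=\partial_{y^2}$, the metric has the cylindrical form
$$
e^{-2\psi}\big(e^{2k}(-(dx^0)^2+dr^2)+r^2(dy^1)^2\big)+e^{2\psi}(dy^2+A\,dy^1)^2 .
$$
The vacuum equations say that $\psi$ and the twist potential of $Y$ form a rotationally invariant wave map as in (D). The functions $k$ and $A$ are recovered by integration from the axis, where they vanish, and a smooth wave map gives a smooth metric \cite{BCM}. So the claim follows from (D).

By uniqueness the extension agrees with $\ame$ over $Q\cap\mathcal T$. Adjoining the relative interior of $\mathcal T$ to $Q$ gives a set which again contains the pasts of its points. It therefore defines a larger globally hyperbolic development, contrary to maximality.
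\end{proof}

\section{Proof of Theorem \ref{thm:main}}
The main step is the following apriori estimate.

\begin{prop}\label{prop:confine}
For each $\Lambda\ge1$ there is a compact subset of $\aM$ which contains every invariant spacelike Cauchy surface with $|H|\le\Lambda$.
\end{prop}

Let $\Sigma$ be such a surface. Positive constants $c$ and $C$ will depend only on the spacetime and $\Lambda$. By Lemma \ref{lem:D} and (\ref{eq:cpt}), continuous functions on $\aM$ are bounded where $R\ge c$. Note also that $R\le D$, where $D=\max F-\min F$.

From (\ref{eq:ric}) we have $\chi_\pm'\le\Lambda^2/3$ everywhere, and $\chi_\pm'\le-\chi_\pm^2/2$ wherever $|\chi_\pm|\ge4\Lambda$. Integrate the second inequality backward from a point where $\chi_\pm>4\Lambda$, and forward from a point where $\chi_\pm<-4\Lambda$. We obtain
\begin{equation}\label{eq:MM}
p'\le\frac{\Lambda^2}3,\qquad
-4\Lambda-\frac2{L-s}\le\chi_\pm\le4\Lambda+\frac2s .
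\end{equation}

\subsection{Length and area}
We first show that
\begin{equation}\label{eq:L}
L\le C .
\end{equation}
It is enough to bound $2\theta'=v'+|u'|$ from below for $1\le s\le L-1$. By time reversal we need only consider a point $(u,v)$ of $\Sigma$ with $\eta\ge0$. Fix $u_1\in(a_0,0)$ with $F(u_1)<\min_{[0,\pi]}F$, and fix $v_1\in(b_1,\pi)$. There are three cases.

Suppose $v\le\pi$ and $u\le u_1$. The point lies in the causal past of $(u_1,\pi)\in\DD$, whose part with $\eta\ge0$ is compact. Hence $v'+|u'|\ge2/\Omega\ge c$.

Suppose $v\le\pi$ and $u\ge u_1$. The point $(u_1,v)$ is in $\DD$ and has $R\ge c$. The null segment joining it to $(u,v)$ lies in $\DD$, because $F$ increases on $[u_1,u]$. By (\ref{eq:Ray}) we have $F'(u)\ge c\,\Omega^2R^{1/2}$ at $(u,v)$. Now (\ref{eq:chiF}) and (\ref{eq:MM}) give
$$
1=\Omega^2|u'|v'\le CR^{1/2}\chi_-v'\le Cv' .
$$

Suppose $v\ge\pi$. Then $F(u)<F(v)\le F(\pi)<F(v_1)$. So $(u,v_1)$ is in $\DD$ and has $R\ge c$, and the null segment joining it to $(u,v)$ lies in $\DD$. By (\ref{eq:Ray}) we have $-F'(v)\ge c\,\Omega^2R^{1/2}$ at $(u,v)$, and hence
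$$
1\le CR^{1/2}(-\chi_+)|u'|\le C|u'| .
$$
This proves (\ref{eq:L}).

Next we bound $R_{\max}=\max_\Sigma R$ from below. The endpoints of $\Sigma$ lie on the axes of $\DD$, so there are $s_\pm\in(0,L)$ with $v(s_+)=b_0$ and $u(s_-)=a_0$. Suppose that $s_+\le s_-$, and let $s_*$ be the point of $[s_+,s_-]$ nearest to $L/2$. By (\ref{eq:chiF}),
$$
D=R(s_*)-\half\int_{s_+}^{s_*}R\chi_+\,ds+\half\int_{s_*}^{s_-}R\chi_-\,ds .
$$
The first interval of integration is a point or lies in $[0,L/2]$. The second is a point or lies in $[L/2,L]$. So (\ref{eq:MM}) gives $D\le(3+2\Lambda L)R_{\max}$. If $s_-\le s_+$, the same identity holds with the indices $+$ and $-$ interchanged. In both cases $R_{\max}\ge c$.

Let $s_1$ be the first point where $p=4\Lambda$, and $s_2$ the last point where $p=-4\Lambda$. The maximum of $R$ is attained in $[s_1,s_2]$. On this interval $|p|\le4\Lambda+\Lambda^2L/3$ by (\ref{eq:MM}). As $p=(\log R)'$, it follows that
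\begin{equation}\label{eq:middle}
R\ge c\quad\text{on }[s_1,s_2] .
\end{equation}

\subsection{The axes}
It remains to confine the parts $[0,s_1]$ and $[s_2,L]$. They are interchanged by $\theta\mapsto\pi-\theta$, and we treat the first. Let $X,Y$ be the basis belonging to the axis $\theta=0$, and set
$$
\alpha=\frac R{|Y|},\qquad b=(\log|Y|)',\qquad w=\alpha p=\frac{R'}{|Y|} .
$$
Here $\alpha$ is the length of the component of $X$ orthogonal to $Y$. Since $g$ is smooth at the axis, $\alpha\to0$ and $w\to1$ as $s\to0$.

In an orthonormal basis containing $Y/|Y|$, the diagonal entries of $P$ are $b$ and $p-b$. Thus $\tr P^2\ge b^2+(p-b)^2$. We also have $\tr Z^2\ge q^2/2$ and $\alpha'=\alpha(p-b)$. So (\ref{eq:ham}) yields
\begin{equation}\label{eq:w}
w'=\alpha(p'+p^2-pb)\le-\alpha\big(b^2+\tfrac34q^2+Hq\big).
\end{equation}
We use this inequality twice. First,
$$
(w+\Lambda\alpha)'\le\Lambda w+\alpha\big(\tfrac13\Lambda^2-b^2-\Lambda b\big)\le\Lambda(w+\Lambda\alpha),
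$$
and therefore
\begin{equation}\label{eq:wbound}
w\le e^{\Lambda L}\le C .
\end{equation}

Second, let $s_0$ be the first zero of $\chi_+\chi_-$ in $(0,s_1]$, or $s_0=s_1$ if there is none. If $s_0<s_1$, then one of $\chi_\pm$ is nonpositive throughout $[s_0,s_1]$. On this interval $|q|\ge p\ge4\Lambda$, and (\ref{eq:w}) gives
$$
w'\le-\tfrac12\alpha q^2\le-\tfrac12wp .
$$
So $wR^{1/2}$ is nonincreasing on $[s_0,s_1]$. At $s_1$ we have $R\ge c$, hence $|Y|\le C$ and $w=4\Lambda R/|Y|\ge c$. By (\ref{eq:wbound}),
\begin{equation}\label{eq:s0}
R(s_0)\ge c_0
\end{equation}
for a constant $c_0>0$ independent of $\Sigma$. As $R$ increases on $[0,s_1]$, the part $[s_0,s_1]$ lies in the compact set $\{R\ge c_0\}$.

On $(0,s_0)$ both $\chi_+$ and $\chi_-$ are positive. Let $\eta_0$ be the value of $\eta$ at $s=0$. By (\ref{eq:chiF}),
\begin{equation}\label{eq:box}
a_0\le u\le\eta_0\le v\le b_0\quad\text{on }[0,s_0].
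\end{equation}
Let $J\subset[0,s_0]$ be the interval where $c_0/2\le R\le c_0$. There $\Omega$ and $|Y|$ are bounded. Thus $R'=|Y|w\le C$ on $J$, and so $|J|\ge c$. On the other hand, the Cauchy--Schwarz inequality gives
$$
|J|^2=\Big(\int_J\Omega\sqrt{|u'|v'}\,ds\Big)^2\le C(\eta_0-a_0)(b_0-\eta_0).
$$
Hence $a_0+c\le\eta_0\le b_0-c$. By (\ref{eq:box}), the part $[0,s_0]$ lies in
$$
\{a_0\le u\le v\le b_0,\ \ u\le b_0-c,\ \ v\ge a_0+c\},
$$
which is a compact subset of $\DD=Q$. This proves Proposition \ref{prop:confine}.

\subsection{The foliation}
Let $H_0(\theta)$ be the mean curvature of the surface $\eta=0$, extended to a smooth function on $\aM$ independent of $\eta$. Choose $\mu>\sup|dH_0/d\theta|$. For $t\in\Re$ and $\sigma\in[0,1]$, put
$$
\HH_\sigma=(1-\sigma)(H_0-\mu\eta)+\sigma t .
$$
These functions are uniformly bounded on $\aM$, because $\DD$ is bounded. Consider the set of $\sigma$ for which some invariant spacelike Cauchy surface has $H=\HH_\sigma$. It contains $0$, and it is closed by Proposition \ref{prop:confine} and (B). By (\ref{eq:var}), the linearization of $H-\HH_\sigma$ at a solution is
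$$
-\Delta+|K|^2-T(\HH_\sigma).
$$
Since $|T\theta|\le T\eta$, we have $T(\HH_\sigma)<0$ for $\sigma<1$, and then this operator is invertible. The implicit function theorem, applied to invariant functions, shows that the set is open in $[0,1)$. It therefore contains $1$. This gives a Cauchy surface $M_t$ with $H=t$. It is unique by (A), as $M$ carries no flat metric.

Write $M_t$ as a graph $\eta=f_t(x)$ over $M$. By (A), $f_t(x)$ is strictly increasing in $t$. By Proposition \ref{prop:confine}, (B) and uniqueness, it is continuous in $t$. No point lies to the future of all the $M_t$, since future timelike curves from such a point would have length at most $3/t$ for every $t>0$. Likewise no point lies to the past of all of them. So every point lies on exactly one $M_t$.

Finally, the region between $M_{-1}$ and $M_1$ is compact, and by (A) a timelike curve has length at most $6$ outside it. This completes the proof of Theorem \ref{thm:main}.

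\subsection{Proof of Corollary \ref{cor:main}}
As $\aM$ is not static, we may start from a CMC surface with $H\ne0$, see \cite{Bcos,R96}. By (\ref{eq:var}), the normal component of a Killing field lies in the kernel of $-\Delta+|K|^2$, so it vanishes. The Killing fields therefore form the Lie algebra of the compact symmetry group of the data. We are free to pass to finite normal covers, since CMC surfaces descend by uniqueness. In particular we may take $M$ orientable.

If the group has rank at least two, then $U(1)\times U(1)$ acts effectively. The conjecture follows from \cite{R97} if the action is free, and from Theorem \ref{thm:main} if it is not. If the rank is one, the Lie algebra is $\mathfrak{su}(2)$. When the orbits have dimension three, the data are homogeneous and \cite{R95} applies. When the principal orbits have dimension two, Birkhoff's theorem provides, on a finite cover, a further Killing field commuting with $\mathfrak{su}(2)$. This returns us to the case of rank two. \qed

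\section{Proof of Theorem \ref{thm:tidal}}
No symmetry is assumed in this section. For a future unit timelike vector $V$, let $|\cdot|_V$ be the norm defined by $\ame+2V^\flat\otimes V^\flat$. A boost with Lorentz factor $\nu$ has norm at most $2\nu$, both on vectors and on two--forms. Hence if $S$ is a two--tensor or a curvature tensor,
\begin{equation}\label{eq:boost}
|S|_V\le4\,\ame(U,V)^2\,|S|_U .
\end{equation}

\subsection{The gradient estimate}
The next lemma is a version of Bartnik's interior estimate \cite{Breg} in which only one derivative of the reference field is controlled.

\begin{lemma}\label{lem:grad}
Let $\Sigma$ be a CMC spacelike hypersurface in any $3+1$ dimensional vacuum spacetime. Let $d$ be a smooth function near $\Sigma$ such that $V=-\anabla d$ is future unit timelike. Suppose that $\Sigma\cap\{d\ge0\}$ is compact, and that on this set
$$
d\le1,\qquad |H|+|\anabla V|_V+|\aR|_V\le A .
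$$
Then $\nu=-\ame(V,T)$ satisfies $\nu d^m\le12$ on this set, for some $m=m(A)$.
\end{lemma}

\begin{proof}
Constants $C$ depend only on $A$. On $\Sigma$ we have $|\nabla d|^2=\nu^2-1$. By (\ref{eq:boost}) and (\ref{eq:GC}),
$$
\nabla^2d=-\nu K+O(\nu^2),\qquad \nabla\nu=-K\nabla d+W,\qquad \Ric\ge-C\nu^2 ,
$$
where $W$ is a smooth vector field with $|W|\le C\nu^2$. Put $\xi=-K\nabla d/\nu$. The eigenvalues of $K$ are at most $\sqrt{2/3}\,|K|+|H|/3$ in absolute value, and hence so is $|\xi|$. Using $\div K=0$ we find
$$
\div\xi=|K|^2-|\xi|^2+O(\nu|K|)\ge\tfrac14|\xi|^2-C\nu^2 .
$$
Let $\Phi=\nu d^m$ and $\zeta=\xi+m\nabla d/d$. Then $\nabla\Phi=\Phi\zeta+Y$, where $Y=d^mW$ and $|Y|\le C\nu\Phi$. Where $d>0$,
\begin{align*}
\Delta\Phi-\div Y&=\Phi\big(\div\zeta+|\zeta|^2+\zeta\cdot W/\nu\big)\\
&\ge\Phi\big(\tfrac14|\xi|^2+\tfrac14|\zeta|^2-Cm\nu^2/d^2\big).
\end{align*}
Now $|\xi|^2+|\zeta|^2\ge\half|\zeta-\xi|^2=\half m^2(\nu^2-1)/d^2$. So for large $m$,
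\begin{equation}\label{eq:Phi}
\Delta\Phi-\div Y\ge\frac{m^2}{16d^2}(\nu^2-2)\Phi .
\end{equation}

Let $\Phi$ attain a positive maximum at $z$, and suppose $\nu(z)>12$. Put $r=d(z)/(40m\nu(z))$. Wherever $|d/d(z)-1|\le1/m$, maximality gives $\nu\le4\nu(z)$. Since $|\nabla d|\le\nu$, a continuity argument shows that both inequalities hold on $B_{10r}(z)$. This ball is therefore relatively compact in $\{d>0\}$.

Rescale $g$ by $r^{-2}$ and divide $\Phi$ by $\Phi(z)$. For large $m$ we then have $\Ric\ge-1$, $\Phi\le1$ and $|Y|\le C/m$ on $B_{10}(z)$. At points of this ball where $\Phi\ge\half$, we have $\nu\ge\nu(z)/6\ge2$. At such points (\ref{eq:Phi}) becomes
\begin{equation}\label{eq:Phi2}
\Delta\Phi-\div Y\ge c_1,
\end{equation}
with $c_1>0$ universal.

The Ricci bound gives the Sobolev inequality $\|f\|_{6}\le C(\|\nabla f\|_2+\|f\|_2)$ on $H^1_0(B_1(z))$, with volume normalized to one \cite{SC}. Let $f\in H^1_0(B_1(z))$ solve $(\Delta-1)f=\div Y$. It is smooth in the interior. Let $\omega(k)$ be the normalized volume of $\{f>k\}$. Testing with $(f-k)_+$ gives
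$$
(l-k)^2\omega(l)^{1/3}\le C\|Y\|_\infty^2\,\omega(k),\qquad l>k\ge0 .
$$
By De Giorgi's iteration, applied to $f$ and $-f$, we have $|f|\le\kappa$ with $\kappa=C/m$.

Let $\rho$ be the distance from $z$. The function $\Phi-f-12\kappa\rho^2$ is at least $1-\kappa$ at $z$, and at most $1-2\kappa$ where $\rho=\half$. So it has a maximum inside $B_{1/2}(z)$, at which $\Phi\ge1-2\kappa$. By the Laplacian comparison theorem in the barrier sense, $\Delta(\Phi-f)\le C\kappa$ at that point. But (\ref{eq:Phi2}) gives $\Delta(\Phi-f)\ge c_1-\kappa$ there. For large $m$ this is a contradiction. Hence $\nu(z)\le12$, which proves the lemma.
\end{proof}

\subsection{The tilt of the leaves}
The lapse bound shows that causal curves in $\NN$ have length at most $\ell_0=\int_{t_0}^{t_+}3t^{-2}dt<\infty$. Let $\PP$ be the bundle of future unit timelike vectors over $\NN$. We assign to a curve $(c,V)$ in $\PP$ the length
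$$
\int\big(|\dot c|_V+|\anabla_{\dot c}V|_V\big).
$$
The geodesic tangent to $V\in\PP$, followed to the past, stays in $\NN$ until it meets $M_{t_0}$. Let $\ell(V)\le\ell_0$ be the proper time this takes, and $1+\beta(V)$ the Lorentz factor at $M_{t_0}$. Both $\ell$ and $\beta$ are smooth on $\PP$.

Assume for a contradiction that the tidal force is bounded on $\{\beta\le\beta_0\}$. The Jacobi equation then gives $|d\ell|+|d\beta|\le C$ on this set. So the set contains all points within a fixed distance of $\{\beta=0\}$. A curvature tensor is determined linearly by its tidal operators for $V$ in any open set. Hence there is $\delta\in(0,\half)$ such that
\begin{equation}\label{eq:curv}
|\aR|_V\le C\quad\text{whenever }\operatorname{dist}(V,\{\beta=0\})\le3\delta .
\end{equation}
We will decrease $\delta$ below, keeping $C$ fixed.

Let $\tau$ be the Lorentzian distance from $M_{t_0}$, which is continuous. Fix $t_1\in(t_0,t_+)$. We consider only leaves $M_t$ with $t\ge t_1$, on which $\tau_0\le\tau\le\ell_0$ for some $\tau_0>0$. For $x\in M_t$, choose a longest geodesic $\gamma$ from $M_{t_0}$ to $x$. It is normal to $M_{t_0}$, so $\beta(\dot\gamma)=0$. Let $\nu(x)=-\ame(\dot\gamma,T)$ at $x$.

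\begin{lemma}\label{lem:alt}
If $\delta$ is small enough, then for each $\eps\in(0,\delta/10)$ there is $C(\eps)$, independent of $t$ and $x$, such that one of the following holds.
\begin{enumerate}
\item[(i)] $\nu(x)\le C(\eps)$.
\item[(ii)] There is a curve in $M_t$ of length at most $8\eps^{1/4}$ from $x$ to a point $y$ with $\tau(y)\ge\tau(x)+\delta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o=\gamma(\tau(x)-\eps)$, and let $U$ be the tangent of $\gamma$ at $o$. The fibre $\PP_o$ is a hyperbolic space. For $V\in\PP_o$, let $\vartheta$ be its distance from $U$, and let $\varrho(V)$ be the proper time at which the geodesic with initial velocity $V$ meets $M_t$. Then $\varrho$ is smooth and positive, and $\varrho(U)=\eps$.

Suppose that $\varrho\cosh\vartheta\le\delta$ at $V$. Parallel transport of $U$ along this geodesic, up to $M_t$, gives a curve in $\PP$ of length at most $2\delta$. By (\ref{eq:curv}) and (\ref{eq:boost}),
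\begin{equation}\label{eq:curvV}
|\aR|_V\le C\cosh^2\vartheta\le C\delta^2/\varrho^2
\end{equation}
along the geodesic. For small $\delta$ it follows that there are no conjugate points up to and including $M_t$, and that each normal Jacobi field with $J(0)=0$ satisfies
\begin{equation}\label{eq:Jac}
|J(\varrho)|\le2\varrho|\dot J(0)|,\qquad |\dot J(\varrho)|\le2|J(\varrho)|/\varrho .
\end{equation}

Assume first that $\varrho\cosh\vartheta<\delta$ on all of $\PP_o$. Then $\exp_o$ is a local diffeomorphism near $\Sigma=\{\varrho(V)V\}\subset T_o\aM$, and $\Sigma$ has mean curvature $t$ in the pulled back metric. Let $d$ be the proper time from the origin minus $\eps/2$. By the Gauss lemma, $-\anabla d$ is the radial unit field. The set $\Sigma\cap\{d\ge0\}$ is compact, because $\cosh\vartheta\le2\delta/\eps$ on it. In view of (\ref{eq:curvV}) and (\ref{eq:Jac}), Lemma \ref{lem:grad} applies with $A=A(\eps)$. At the point $\eps U$ it gives (i).

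Otherwise, follow a ray in $\PP_o$ from $U$ to the first point where $\varrho\cosh\vartheta=\delta$. The endpoints of the corresponding geodesics form a curve in $M_t$, parametrized by $\vartheta$. Its velocity is $(d\varrho/d\vartheta)V+J$, where $J\perp V$ and $|J|\le2\varrho$. Since $M_t$ is spacelike, both $|d\varrho/d\vartheta|$ and the speed are at most $2\varrho$. Hence
$$
\varrho\le\min\big(\eps e^{2\vartheta},\,2\delta e^{-\vartheta}\big)\le\eps^{1/4}e^{-\vartheta/4},
$$
and the curve has length at most $8\eps^{1/4}$. It ends at $y=\exp_oX$, where $X$ is future timelike and $-\ame(X,U)=\delta$.

To estimate $\tau(y)$, let $U_\lambda$ be the parallel transport of $U$ along $c(\lambda)=\exp_o(\lambda X)$, and put
$$
\Gamma(\lambda,s)=\exp_{c(\lambda)}(-sU_\lambda),\qquad 0\le\lambda\le1,\quad 0\le s\le\delta .
$$
For small $\delta$ we have $\ell(U_\lambda)\ge\tau_0-\eps-C\delta>\delta$. So $\Gamma$ takes values in $\NN$, and (\ref{eq:curv}) applies to $-\partial_s\Gamma$. The Jacobi field $\partial_\lambda\Gamma$ has initial value $\dot c$ and initial derivative zero. Its component along $-\partial_s\Gamma$ is $\delta$, and for small $\delta$ its normal part has length at most $1.1\,\delta$. The curve $\lambda\mapsto\Gamma(\lambda,(1-\lambda)\delta)$ is therefore timelike, of length at least $(4-1.1^2)^{1/2}\delta>1.6\,\delta$. It joins $\gamma(\tau(x)-\eps-\delta)$ to $y$. Hence $\tau(y)\ge\tau(x)-\eps+0.6\,\delta$, which gives (ii).
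\end{proof}

We now show by downward induction on $a$ that $\nu$ is bounded on $\{\tau\ge a\}$, uniformly in $t\in[t_1,t_+)$. This is vacuous for $a>\ell_0$.

Suppose that $\nu\le B$ on $\{\tau\ge a\}$. At each point $x$, the distance from a nearby earlier point of $\gamma$, plus a constant, is a smooth lower support function for $\tau$. Its gradient along the leaf has norm at most $\nu(x)$. It follows that $\tau$ is $B$--Lipschitz along curves in $M_t\cap\{\tau\ge a\}$. Choose $\eps$ with $8B\eps^{1/4}<\delta/4$, and let $\tau(x)\ge a-\delta/4$. A curve as in (ii) would have a final arc in $\{\tau\ge a\}$ along which $\tau$ increases by at least $\delta/4$, and it is too short for this. So (i) holds, and $\nu$ is bounded on $\{\tau\ge a-\delta/4\}$.

After finitely many steps, $\nu$ is bounded on all the leaves with $t\ge t_1$. By (\ref{eq:curv}) and (\ref{eq:boost}), so is $|\aR|_T$. This contradicts (C) and proves point (\ref{point:tidal}).

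\subsection{The singular curve}
Fix $\beta_0>0$, and let $\PP_0$ be the compact set of initial velocities in point (\ref{point:tidal}). Let $a$ be the supremum of the proper times up to which the tidal force in $\NN$ is uniformly bounded on this family of geodesics. By point (\ref{point:tidal}), $0<a\le\ell_0$. There are then geodesics $\gamma_i$ of the family and times $\ell_i\to a$ such that the tidal force at $V_i=\dot\gamma_i(\ell_i)\in\PP$ tends to infinity. We may assume that the initial velocities converge.

Let $\eps>0$ be small. For large $i,j$, join the initial velocities of $\gamma_i$ and $\gamma_j$ by a path in $\PP_0$ of length $o(1)$. Let $M_t$ be the leaf containing $\gamma_i(\ell_i)$. Up to proper time $a-\eps$, the Jacobi fields of this variation and their derivatives are at most $C(\eps)$ per unit length of the path. As $M_t$ is spacelike, the time at which the geodesics meet $M_t$ has derivative at most $C(\eps)$ wherever that time is below $a-\eps$. So for large $i,j$, all geodesics of the path remain in $\NN$ until time $a-2\eps$. Their tangents at that time form a curve in $\PP$ of length $o(1)$. Thus $\limsup_{i,j}\operatorname{dist}(V_i,V_j)\le4\eps$, and $(V_i)$ is a Cauchy sequence.

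A subsequence therefore lies on a curve $(c,V)$ of finite length in $\PP$. A parallel frame along $c$ has bounded boost relative to $V$, because $\int|\anabla_{\dot c}V|_V$ is finite. Hence $c$ has finite generalized affine length, and the curvature is unbounded in that frame. This proves point (\ref{point:pp}). The statement at $t_-$ follows by reversing time, and the proof of Theorem \ref{thm:tidal} is complete.

\begin{thebibliography}{99}

\bibitem{Anderson} M.~T. Anderson, \emph{On long-time evolution in general relativity and geometrization of 3-manifolds}, Comm. Math. Phys. \textbf{222} (2001), 533--567.

\bibitem{BR} L.~Andersson, \emph{Bel--Robinson energy and constant mean curvature foliations}, Ann. Henri Poincar\'e \textbf{5} (2004), 235--244.

\bibitem{survey} L.~Andersson, \emph{The global existence problem in general relativity}, arXiv:gr-qc/9911032.

\bibitem{BGT} J.~D. Barrow, G.~J. Galloway and F.~J. Tipler, \emph{The closed-universe recollapse conjecture}, Mon. Not. R. Astron. Soc. \textbf{223} (1986), 835--844.

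\bibitem{B84} R.~Bartnik, \emph{Existence of maximal surfaces in asymptotically flat spacetimes}, Comm. Math. Phys. \textbf{94} (1984), 155--175.

\bibitem{Breg} R.~Bartnik, \emph{Regularity of variational maximal surfaces}, Acta Math. \textbf{161} (1988), 145--181.

\bibitem{Bcos} R.~Bartnik, \emph{Remarks on cosmological spacetimes and constant mean curvature surfaces}, Comm. Math. Phys. \textbf{117} (1988), 615--624.

\bibitem{BS} R.~Bartnik and L.~Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. \textbf{87} (1982), 131--152.

\bibitem{BCM} B.~K. Berger, P.~T. Chru\'sciel and V.~Moncrief, \emph{On ``asymptotically flat'' space-times with $G_2$-invariant Cauchy surfaces}, Ann. Physics \textbf{237} (1995), 322--354.

\bibitem{Brill} D.~R. Brill, \emph{On the positive definite mass of the Bondi--Weber--Wheeler time-symmetric gravitational waves}, Ann. Physics \textbf{7} (1959), 466--483.

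\bibitem{CL} B.-L. Chen and P.~G. LeFloch, \emph{Local foliations and optimal regularity of Einstein spacetimes}, J. Geom. Phys. \textbf{59} (2009), 913--941.

\bibitem{CTZ} D.~Christodoulou and A.~S. Tahvildar-Zadeh, \emph{On the regularity of spherically symmetric wave maps}, Comm. Pure Appl. Math. \textbf{46} (1993), 1041--1091.

\bibitem{Chr} P.~T. Chru\'sciel, \emph{On space-times with $U(1)\times U(1)$ symmetric compact Cauchy surfaces}, Ann. Physics \textbf{202} (1990), 100--150.

\bibitem{ES} D.~M. Eardley and L.~Smarr, \emph{Time functions in numerical relativity: marginally bound dust collapse}, Phys. Rev. D \textbf{19} (1979), 2239--2259.

\bibitem{Gerhardt} C.~Gerhardt, \emph{$H$-surfaces in Lorentzian manifolds}, Comm. Math. Phys. \textbf{89} (1983), 523--553.

\bibitem{Gowdy} R.~H. Gowdy, \emph{Vacuum spacetimes with two-parameter spacelike isometry groups and compact invariant hypersurfaces: topologies and boundary conditions}, Ann. Physics \textbf{83} (1974), 203--241.

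\bibitem{HE} S.~W. Hawking and G.~F.~R. Ellis, \emph{The large scale structure of space-time}, Cambridge University Press, 1973.

\bibitem{IM} J.~Isenberg and V.~Moncrief, \emph{The existence of constant mean curvature foliations of Gowdy 3-torus spacetimes}, Comm. Math. Phys. \textbf{86} (1982), 485--493.

\bibitem{KR} S.~Klainerman and I.~Rodnianski, \emph{On the breakdown criterion in general relativity}, J. Amer. Math. Soc. \textbf{23} (2010), 345--382.

\bibitem{LW} X.-F. Lin and R.~M. Wald, \emph{Proof of the closed-universe recollapse conjecture for general Bianchi type IX cosmologies}, Phys. Rev. D \textbf{41} (1990), 2444--2448.

\bibitem{MM} E.~Malec and N.~\'O Murchadha, \emph{Optical scalars and singularity avoidance in spherical spacetimes}, Phys. Rev. D \textbf{50} (1994), 6033--6036.

\bibitem{MT} J.~E. Marsden and F.~J. Tipler, \emph{Maximal hypersurfaces and foliations of constant mean curvature in general relativity}, Phys. Rep. \textbf{66} (1980), 109--139.

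\bibitem{Moncrief} V.~Moncrief, \emph{Global properties of Gowdy spacetimes with $T^3\times\Re$ topology}, Ann. Physics \textbf{132} (1981), 87--107.

\bibitem{R95} A.~D. Rendall, \emph{Global properties of locally spatially homogeneous cosmological models with matter}, Math. Proc. Cambridge Philos. Soc. \textbf{118} (1995), 511--526.

\bibitem{R96} A.~D. Rendall, \emph{Constant mean curvature foliations in cosmological spacetimes}, Helv. Phys. Acta \textbf{69} (1996), 490--500.

\bibitem{R97} A.~D. Rendall, \emph{Existence of constant mean curvature foliations in spacetimes with two-dimensional local symmetry}, Comm. Math. Phys. \textbf{189} (1997), 145--164.

\bibitem{SC} L.~Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. \textbf{36} (1992), 417--450.

\bibitem{Thorne} K.~S. Thorne, \emph{Energy of infinitely long, cylindrically symmetric systems in general relativity}, Phys. Rev. \textbf{138} (1965), B251--B266.

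\bibitem{Wang} Q.~Wang, \emph{Improved breakdown criterion for Einstein vacuum equations in CMC gauge}, Comm. Pure Appl. Math. \textbf{65} (2012), 21--76.

\bibitem{SCC} \emph{Strong cosmic censorship in $S^3$-Gowdy spacetimes: residual genericity and stable inextendibility}, preprint, arXiv:2612.31023.

\end{thebibliography}
\end{document}
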